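\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,csquotes,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\norm}{\mathsf{norm}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\bind}{\mathsf{bind}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\close}{\mathsf{close}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\iter}{\mathsf{it}}
\newcommand{\num}[1]{\underline{#1}}
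\newcommand{\code}[1]{\lceil #1\rceil}
\newcommand{\I}{\mathbf{I}}

\title{Finite specification of monads through binding operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahrens, Hirschowitz, Lafont and Maggesi have shown that a family of binding
operations subject to suitable equations, an \enquote{algebraic 2-signature},
specifies a monad on sets. Both families may be infinite, and with infinite
families one reaches every finitary monad.

In the present work, we study what \emph{finite} 2-signatures can specify. We
prove that a finitary monad $R$ is recursively presentable if and only if the
monad $R(\NN\times -)$, obtained by adding one endomorphism to its algebras, is
specified by a finite algebraic 2-signature. The same holds for monads equipped
with binding operations. This yields a strong form of Higman's embedding theorem
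for syntax with binding: a language has recursively enumerable equality if and
only if it is a \emph{retract} of a finitely specified one.

It follows that every semicomputable data type has a finite equational
specification without hidden sorts. This statement, asked for by Bergstra and
Tucker, is known to be false when the hidden operations cannot bind variables.
We also obtain a Boone--Higman theorem: a nontrivial finitely generated monad
has a decidable word problem if and only if it embeds in a simple, finitely
specified monad.

Finally, we show that the larger language cannot be required to inherit the
$\beta$-equality: there is a recursively enumerable $\lambda$-theory which has
no finitely specified conservative extension.
\end{abstract}

\section{Introduction}

This work is concerned with the expressive power of finite presentations of
monads. A first-order presentation consists of operations and of identities
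between them. In a higher-order presentation, or \emph{algebraic 2-signature}
\cite{AHLM}, the operations may also bind variables in their arguments. For
instance, the monad of lambda terms modulo $\beta\eta$ is presented by two
operations and two equations.

If no bound is put on the size of presentations, then binding brings no new
monads, since any finitary monad is presented by all its terms and all their
identities. But the presentations that one writes down are finite. Let us call a
monad \emph{finitely specifiable} when it has a finite higher-order
presentation. Equality is then recursively enumerable (r.e.), and the monad is
\emph{semicomputable}. Our main problem is the following: how far is this
necessary condition from being sufficient?

In the first-order case it is far from sufficient. Let $R$ be the monad of terms
modulo the identities of Lyndon's seven-element algebra \cite{Lyndon}. Its
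equality is decidable, but it has no finite first-order presentation. Now add a
unary operation $s$ which commutes with everything. We get the monad
\[
  R[s] : X\mapsto R(\NN\times X),
\]
where $(n,x)$ stands for $s^n x$. This monad has no finite first-order
presentation either, as the single identity $sx=x$ takes us back to $R$.

Let us see what changes when an operation may bind a variable $x$. In $R[s]$ it
gains access to infinitely many independent elements $x,sx,s^2x,\dots$, which
are not affected by substitution for the free variables. For any sequence
$(f_n)$ of terms, \enquote{replace each $s^nx$ with $f_n$} is therefore a
legitimate binding operation. A single equation between two such operations
says that two sequences agree, that is, it expresses infinitely many identities.
The difficulty is that these operations have to be specified in turn, on all
arguments, by finitely many equations.

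We show that this can be done for every semicomputable monad in which one bound
variable can effectively simulate infinitely many
(Theorem~\ref{thm:wide}). From this we derive the following results.
\begin{itemize}
\item A monad $R$, possibly equipped with binding operations, is semicomputable
  if and only if $R[s]$ is finitely specifiable (Theorem~\ref{thm:main}).
\item A language with binding has r.e.\ equality if and only if it embeds in a
  finitely specifiable one, and it is then a retract of such a language
  (Corollary~\ref{cor:higman}).
\item The nonempty algebras of closed terms of finite presentations are exactly
  the semicomputable algebras (Theorem~\ref{thm:data}).
\item A nontrivial finitely generated monad has a decidable word problem if and
  only if it embeds in a simple finitely specifiable monad
  (Theorem~\ref{thm:bh}).
\end{itemize}
The monad $R[s]$ inherits from $R$ all the equations which do not involve
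substitution. Theorem~\ref{thm:lambda} shows that no construction can also
preserve $\beta$, and that the passage from $R$ to $R[s]$ cannot be omitted. We
thus solve our problem up to the addition of one endomorphism; we do not give a
criterion for an arbitrary monad to be finitely specifiable as it stands.

\subparagraph*{Related work}
Our presentations are those of Fiore and Hur \cite{FH}, read as 2-signatures in
the sense of \cite{AHLM}. The work on initial semantics surveyed in \cite{LA} is
mainly about the existence of initial models. We are not aware of earlier
results on which models are reached by finite presentations.

Higman \cite{Higman} proved that every finitely generated recursively presented
group embeds in a finitely presented one. Kleene \cite{Kleene} and Craig and
Vaught \cite{CV} proved similar results for first-order logic, and Jeandel
\cite{Jeandel} discusses the analogy between such theorems. In first-order
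algebra one cannot ask for a retraction, because retracts of finitely presented
objects are finitely presented.

Bergstra and Tucker \cite{BT} showed that finitely generated computable algebras
have finite equational specifications with hidden operations, and that
semicomputable ones have such specifications if hidden sorts are allowed. They
asked whether the hidden sorts can be avoided. Kasymov \cite{Kasymov} and
Khoussainov \cite{Khoussainov} showed that they cannot. Bergstra and Heering
\cite{BHe} treat identities between open terms, again with hidden sorts. The
higher-order specifications of Kosiuczenko and Meinke \cite{KM} use function
types and an infinitary rule. Here there is one sort, and derivations are finite.

Some of our tools are classical. The coding of terms in
Section~\ref{sec:proof} is a form of de Bruijn's notation \cite{dB}, with
operations in the spirit of explicit substitutions \cite{ACCL}.
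Theorem~\ref{thm:bh} is modelled on the theorem and the conjecture of Boone and
Higman \cite{BH}. Its proof adapts the embeddings in simple structures of Evans
\cite{Evans} and Thompson \cite{Thompson}, and the simplicity of the free
Cartesian monoid \cite{Statman}. The confluence lemma of
Section~\ref{sec:lambda} is a variant of Mitschke's theorem on $\delta$-rules,
and contains Jacopini's theorem that $\Omega$ is easy
\cite[Section~15.3]{Barendregt}.

\section{Finite presentations and their models}

In this section, we fix our notation for modules and presentations. We refer to
\cite{AHLM,HM} for details.

All monads are finitary monads on $\Set$. We write $t[x\mapsto u]$ for
substitution. For $X\subseteq Y$ the map $R(X)\to R(Y)$ is injective, since a
substitution provides a retraction as soon as $R(X)$ is nonempty. We treat this
map as an inclusion.

An \textbf{$R$-module} is a functor $M:\Set\to\Set$ with an associative and
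unital action $M\cdot R\to M$. Thus the variables of an element of $M(X)$, which
we call its \textbf{parameters}, can be replaced with elements of $R(Y)$. Module
morphisms are the natural transformations which commute with these
substitutions. For $a\in\NN\cup\{\omega\}$, the \textbf{derivative} $M^{(a)}$ is
the module $X\mapsto M(X+a)$, in which substitution fixes the $a$ additional
variables. We write $M'$ for $M^{(1)}$.

A \textbf{binding signature} $\Sigma$ is a set of symbols, each with an arity
$(a_1,\dots,a_k)\in\NN^k$. A \textbf{model} of $\Sigma$ is a monad $R$ with a
module morphism $R^{(a_1)}\times\dots\times R^{(a_k)}\to R$ for each symbol.
Morphisms of models are the monad morphisms which preserve these
\textbf{operations}. The initial model $\hat\Sigma$ consists of the
\textbf{terms}
\[
  t ::= x \mid o(\vec v_1.t_1,\dots,\vec v_k.t_k),
\]
where $\vec v_i$ is a list of $a_i$ bound variables. The image of a term in a
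model is its \textbf{value}.

\textbf{Schemas} are built like terms, with the further clause
$M(t_1,\dots,t_a)$, where $M$ is a metavariable of arity $a$. An
\textbf{instance} is obtained by replacing each metavariable with an abstraction
$\vec v.t$, avoiding capture of the other variables of $t$. An
\textbf{equation} is a pair of schemas without free variables. Its two sides
denote module morphisms $R^{(a_1)}\times\dots\times R^{(a_k)}\to R$, natural in
the model $R$, where the $a_i$ are the arities of the metavariables. The
equation \textbf{holds} in $R$ if these morphisms are equal.

\begin{example}
The signature $\Sigma_\LC$ has a symbol $\app$ of arity $(0,0)$ and a symbol
$\abs$ of arity $(1)$. Its initial model is the monad $\LC$ of lambda terms. The
equations $\beta$ and $\eta$ are
\[
 \app(\abs(x.M(x)),N)=M(N)
 \qquad\text{and}\qquad
 \abs(x.\app(N,x))=N .
\]
\end{example}

An equation is \textbf{substitution-free} if all the arguments of its
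metavariables are variables. This is the case for $\eta$ and for all first-order
identities, but not for $\beta$.

A \textbf{presentation} is a pair $(\Gamma,E)$ of a binding signature and a set
of equations. It is an algebraic 2-signature in the sense of \cite{AHLM}.
\textbf{Provable equality}, written $\approx$, is the least congruence on terms
containing the instances of $E$. It is stable under substitution, and
$\hat\Gamma/{\approx}$ is initial among the models in which $E$ holds. Hence
such a model is initial if and only if each of its elements is the value of a
term, and terms with the same value are provably equal.

\begin{definition}
A model $R$ of a finite binding signature $\Sigma$ is \textbf{finitely
specifiable} if there is a presentation $(\Gamma,E)$, with
$\Gamma\supseteq\Sigma$ and $E$ finite, whose initial model is isomorphic to $R$
as a model of $\Sigma$. For a monad, we take $\Sigma$ empty.
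\end{definition}

Note that the hidden symbols, those of $\Gamma\setminus\Sigma$, are not allowed
to create new elements.

\section{Semicomputable models}

In this section we state our main theorems. We fix a finite binding signature
$\Sigma$.

\subsection{Wide models}

\begin{definition}
A \textbf{numbering} of a monad $R$ is a surjection $n\mapsto r_n$ from $\NN$
onto $R(\NN)$ such that the relation $r_n=r_m$ is r.e., and such that one can
compute
\begin{itemize}
\item a number for each variable;
\item from $n$, some $k$ with $r_n\in R(\{0,\dots,k-1\})$;
\item from numbers for $t,u_0,\dots,u_{k-1}$, a number for
  $t[i\mapsto u_i]_{i<k}$.
\end{itemize}
A morphism between finite products of derivatives of $R$ is \textbf{computable}
if its component at $\NN$ is tracked by a computable function on numbers, where
$\NN+a$ is identified computably with $\NN$. A model is \textbf{semicomputable}
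if it has a numbering for which its operations are computable.
\end{definition}

\begin{example}\label{ex:re}
The initial model of a presentation with a computable signature and an r.e.\ set
of equations is numbered by its terms. In particular, finitely specifiable
models are semicomputable. Conversely, a numbering provides an r.e.\ first-order
presentation, so a monad is semicomputable exactly when it is recursively
presentable.
\end{example}

\begin{definition}
A model $R$ is \textbf{wide} if it has a numbering for which its operations are
computable, and for which there are computable module morphisms
\[
  \iota:R^{(\omega)}\to R', \qquad \pi:R'\to R^{(\omega)},
  \qquad\text{with}\quad \pi\circ\iota=1 .
\]
\end{definition}

\begin{theorem}\label{thm:wide}
Any wide model is finitely specifiable.
\end{theorem}

We prove this theorem in Section~\ref{sec:proof}.

\subsection{Adding an endomorphism}

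Given a monad $R$, let $R[s]$ be the monad whose algebras are the $R$-algebras
equipped with an endomorphism $s$. We have $R[s](X)=R(\NN\times X)$, where $s$
renames $(n,x)$ to $(n+1,x)$. A substitution $\sigma:X\to R[s](Y)$ acts as the
$R$-substitution $(n,x)\mapsto s^n\sigma(x)$. There are monad morphisms
\[
  j:R\to R[s],\quad x\mapsto(0,x),
  \qquad\qquad
  r:R[s]\to R,\quad (n,x)\mapsto x .
\]
Let $\kappa:R[s](X+a)\to R(\NN\times X+a)$ rename $(n,v)$ to $v$ for each
$v\in a$. If $R$ is a model of $\Sigma$, we interpret each symbol in $R[s]$ by
\[
  o^{R[s]}_X(t_1,\dots,t_k):=o^R_{\NN\times X}(\kappa t_1,\dots,\kappa t_k).
\]

\begin{proposition}\label{prop:Rs}
This makes $R[s]$ a model of $\Sigma$, and $j$ and $r$ morphisms of models with
$r\circ j=1$. We have $R[s](\emptyset)=R(\emptyset)$, and every
substitution-free equation which holds in $R$ holds in $R[s]$.
\end{proposition}
\begin{proof}
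Both $\kappa$ and $o^R$ commute with $R$-substitutions for the variables in
$\NN\times X$, so $o^{R[s]}$ is a module morphism. The maps $j$ and $r$ preserve
$o$ by naturality of $o^R$. Next, let $e$ be a schema whose metavariables are
applied to variables only, and let $\theta$ assign to them elements of the sets
$R[s](X+a)$. By induction on $e$, we have
$\kappa(e^{R[s]}(\theta))=e^R(\kappa\theta)$, where the outer $\kappa$ acts on
the free variables of $e$. Indeed, $\kappa$ commutes with renamings of the
additional variables, and $o^R$ is natural. When $e$ has no free variables, the
outer $\kappa$ is the identity, which gives the last claim.
\end{proof}

\begin{theorem}\label{thm:main}
A model $R$ of $\Sigma$ is semicomputable if and only if $R[s]$ is finitely
specifiable.
\end{theorem}
\begin{proof}
Fix a computable bijection $\NN\times\NN\cong\NN$. It turns a numbering of $R$
into one of $R[s]$, and computable operations remain computable. It also yields
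a computable isomorphism of $R[s]$-modules
\[
 R[s]^{(\omega)}(X)=R(\NN\times X+\NN\times\omega)
 \;\cong\; R(\NN\times X+\NN)=R[s]'(X).
\]
So $R[s]$ is wide when $R$ is semicomputable, and Theorem~\ref{thm:wide}
applies.

Conversely, assume that $R[s]$ is finitely specifiable. We compose its numbering
with the surjective morphism $r$. The required algorithms are inherited, and it
remains to see that $r(t)=r(t')$ is an r.e.\ relation. It holds if and only if
there are elements $u,u'$ of some $R[s](k)$, integers $a_i,a'_i$ and variables
$x_i,x'_i$ such that
\[
 t=u[i\mapsto s^{a_i}x_i],\qquad t'=u'[i\mapsto s^{a'_i}x'_i],\qquad
 u[i\mapsto x_i]=u'[i\mapsto x'_i].
\]
This condition is sufficient because $r(sx)=x$. To see that it is necessary,
choose $u$ and $u'$ in the image of $j$. Given a number for $sx$, the condition
is r.e.
\end{proof}

Let us call a quotient model of $\hat\Sigma$ a \textbf{language} over $\Sigma$.
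Its \textbf{word problem} is the set of pairs of terms having the same value.

\begin{corollary}[Higman's theorem for languages with binding]\label{cor:higman}
For a language $R$ over $\Sigma$, the following are equivalent:
\begin{enumerate}
\item the word problem of $R$ is r.e.;
\item $R$ is a retract of a finitely specifiable model of $\Sigma$ which has the
  same closed elements and satisfies the same substitution-free equations;
\item $R$ embeds in a finitely specifiable model of $\Sigma$.
\end{enumerate}
\end{corollary}
\begin{proof}
Under (1), the terms provide a numbering of $R$, and we get (2) from
Theorem~\ref{thm:main} and Proposition~\ref{prop:Rs}. Clearly (2) implies (3).
Under (3), the word problem is the restriction to $\Sigma$-terms of provable
equality in a finite presentation.
\end{proof}

\section{Proof of Theorem~\ref{thm:wide}}\label{sec:proof}

Let $R$ be a wide model, and put $H:=R^{(\omega)}$. The additional variables of
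$H$ are called \textbf{indices} and written $\#0,\#1,\dots$ We regard the
numbering $(r_n)$ as an enumeration of $H(\emptyset)$.

Starting from $\Sigma$, we add finitely many symbols, each interpreted in $R$,
and finitely many equations, each of which holds in $R$. Provably equal terms
will thus always have the same value. The proof has four steps:
\begin{enumerate}
\item We introduce \emph{basic} symbols, whose terms denote all the elements of
  $R$ (Lemma~\ref{lem:gen}).
\item We show that, with the help of \emph{iterators}, an r.e.\ family of true
  equations about numerals follows from finitely many true equations
  (Lemma~\ref{lem:omega}).
\item We use this to make basic terms with the same value provably equal
  (Lemma~\ref{lem:complete}).
\item We eliminate all the other symbols, without adding further equations
  (Lemma~\ref{lem:elim}).
\end{enumerate}

\subsection{Basic symbols}

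The retraction allows us to use $H$ as if it were a second sort. An
\textbf{$H$-term} is an abstraction $z.t$. It has a value in $R'(X)$, whose
image under $\pi$ is its \textbf{$H$-value}. We write $z.t\approx z.t'$ for
$t\approx t'$. We define $H$-schemas likewise. An equation between $H$-schemas
is the equation between their bodies, with $z$ turned into a nullary
metavariable. Where an $H$-schema is expected, $M(\vec v)$ abbreviates
$z.M(\vec v,z)$.

Let $f$ be a morphism from a finite product of modules $R^{(a)}$ and $H^{(a)}$,
with $a$ finite, to $R$ or to $H$. We turn it into an operation of $R$ as
follows. Each argument in $H^{(a)}$ is replaced with an argument in $R^{(a+1)}$,
to which $\pi$ is applied. If the target is $H$, we apply $\iota$ to the result,
and we replace its additional variable with an extra, last argument. In that
case, $f(\dots)$ abbreviates the $H$-term $z.f(\dots,z)$.

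The value of such an $H$-term lies in the image of $\iota$, so it is determined
by the $H$-value. Since $\pi\iota=1$, an equation whose two sides are headed by
symbols can be checked by computing in $H$.

The \textbf{basic symbols} are those of $\Sigma$, a constant $c$ denoting an
element of $R(\emptyset)$ if there is one, and the symbols for the following
morphisms:
\[
\begin{array}{lll}
\norm: & H\to H & t\mapsto t\\
\wk:   & R\to H & t\mapsto t\\
\bind: & H'\to H & u.t\mapsto t[u\mapsto\#0,\ \#i\mapsto\#(i+1)]\\
\push: & H\times R\to H & (t,p)\mapsto t[\#0\mapsto p,\ \#(i+1)\mapsto\#i]\\
\close:& H\times R\to R & (t,p)\mapsto t[\#i\mapsto p]\\
\tab:  & H\to H & t\mapsto t[\#i\mapsto r_i].
\end{array}
\]
All the corresponding operations are computable. A term is \textbf{basic} if it
contains basic symbols only.

Now regard a basic symbol $o$ as an ordinary symbol, with its actual arity
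$(a_1,\dots,a_k)$; for instance, $\bind$ has arity $(2,0)$. The components of
its operation at the sets $X+\omega$ form a computable morphism
$H^{(a_1)}\times\dots\times H^{(a_k)}\to H$. We add a \textbf{lifted symbol}
$\tilde o$ for this morphism.

For each symbol $f$, including those to be introduced later, and for each of its
arguments in some $H^{(a)}$, we add the first equation below. If the target of
$f$ is $H$, we also add the second.
\begin{equation}\label{eq:norm}
 f(\dots,\vec v.\norm(M(\vec v)),\dots)=f(\dots,\vec v.M(\vec v),\dots),
 \qquad \norm(f(\dots))=f(\dots).
\end{equation}
We further add the following equations, where $o$ ranges over the basic symbols
and one typical argument of $o$ is displayed:
\begin{align}
 \push(\bind(u.M(u)),P)&=\norm(M(P)) \label{eq:push}\\
 \close(\wk(P),Z)&=P \label{eq:close}\\
 \bind(u.\wk(P))&=\wk(P) \label{eq:bindwk}\\
 \wk\bigl(o(\vec v.P(\vec v))\bigr)&=\tilde o\bigl(\vec v.\wk(P(\vec v))\bigr)
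   \label{eq:wko}\\
 \bind\bigl(u.\tilde o(\vec v.M(u,\vec v))\bigr)
   &=\tilde o\bigl(\vec v.\bind(u.M(u,\vec v))\bigr). \label{eq:bindo}
\end{align}
They all hold in $R$. For the last two, this is the naturality of $o$, since
$\wk$ and $\bind$ are renamings.

Given a term $t$ and distinct variables $\vec p=p_0,\dots,p_{m-1}$, we define
the $H$-term
\[
 \code{\vec p.t}:=\bind(p_0.\,\cdots\bind(p_{m-1}.\,\wk(t))\cdots).
\]
Its $H$-value is the value of $t$ with each $p_i$ renamed to $\#i$. The
\textbf{numeral} $\num n$ is $\code{p_0\dots p_n.p_n}$. Its $H$-value is $\#n$,
and $\num{n+1}=\suc(\num n)$ for the schema $\suc(M):=\bind(u.M)$. We write
$\push(M;\vec v)$ for the result of pushing $v_0,v_1,\dots$ in this order. The
equations above give
\begin{align}
 \push(\code{\vec v\,\vec p.t};\vec v)&\approx\code{\vec p.t},\label{eq:F1}\\
 \code{\vec p.p_i}&\approx\num i,\label{eq:F2}\\
 \code{\vec p.\,o(\vec v_1.t_1,\dots,\vec v_k.t_k)}&\approx
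   \tilde o(\vec v_1.\code{\vec p.t_1},\dots,\vec v_k.\code{\vec p.t_k}).
   \label{eq:F3}
\end{align}

\begin{lemma}\label{lem:gen}
Every element of $R(X)$ is the value of a basic term.
\end{lemma}
\begin{proof}
The element lies in $R(\{p_0,\dots,p_{m-1}\})$ for some $p_i\in X$. Let $r_n$ be
obtained from it by renaming each $p_i$ to $\#i$. We take the term
$\close(\push(\tab(\num n);\vec p),z)$, where $z$ is a variable in $X$, or the
constant $c$ if $X$ is empty.
\end{proof}

\subsection{Iterators}

Let $\vec N$ be a list of metavariables of arities $b_1,\dots,b_l$, and put
$B:=R^{(b_1)}\times\dots\times R^{(b_l)}$. Consider morphisms $F:B\to R$ and
$G:B\to B$ which are given by schemas in $\vec N$ over the symbols introduced so
far. The \textbf{iterator} of $(F,G)$ is the module morphism
\[
 \iter:H\times B\to R,\qquad (t,\theta)\mapsto t[\#i\mapsto F(G^i\theta)].
\]
To \emph{add an iterator} is to add a symbol for it, together with
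\eqref{eq:norm} for its first argument and with the two equations
\[
 \iter(\wk(P),\vec N)=P,\qquad\qquad
 \iter(\bind(u.M(u)),\vec N)=\iter\bigl(M(F(\vec N)),\,G(\vec N)\bigr).
\]
These hold in $R$. In the second one, both sides replace $u$ with $F(\theta)$
and $\#i$ with $F(G^{i+1}\theta)$ in the $H$-value of $M(u)$. For any list
$\theta$ of arguments not containing $\vec p$, induction on the length of
$\vec p$ gives
\begin{equation}\label{eq:iter}
 \iter(\code{\vec p.t},\theta)\approx t[p_i\mapsto F(G^i\theta)],
 \qquad\text{and in particular}\qquad
 \iter(\num n,\theta)\approx F(G^n\theta).
\end{equation}

\begin{lemma}\label{lem:pr}
Let $\varphi:\NN^k\to\NN$ be primitive recursive. After adding finitely many
iterators, there is an $H$-schema $\Phi$ such that
$\Phi(\num{n_1},\dots,\num{n_k})\approx\num{\varphi(n_1,\dots,n_k)}$ for all
$n_1,\dots,n_k$.
\end{lemma}
\begin{proof}
Zero, successor, projections and composition are immediate. Let
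$\varphi(0,\vec n)=\psi(\vec n)$ and
$\varphi(i+1,\vec n)=\xi(i,\varphi(i,\vec n),\vec n)$, and let $\Psi$ and $\Xi$
be schemas for $\psi$ and $\xi$. We take unary metavariables $J,A,\vec N$ and a
nullary one $Z$, and we add the iterator of
\[
 F:=A(Z),\qquad G:=\bigl(\suc(J),\ \Xi(J,A,\vec N),\ \vec N,\ Z\bigr).
\]
By \eqref{eq:iter}, the schema
$\Phi(M,\vec N):=z.\iter(M,\num0,\Psi(\vec N),\vec N,z)$ is as required.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $e_1$ and $e_2$ be $H$-schemas in $k$ unary metavariables, without free
variables. Let $D\subseteq\NN^k$ be an r.e.\ set such that
$e_1(\num{n_1},\dots,\num{n_k})$ and $e_2(\num{n_1},\dots,\num{n_k})$ have the
same value for each $\vec n\in D$. After adding finitely many iterators and one
equation which holds in $R$, these $H$-terms are provably equal for each
$\vec n\in D$.
\end{lemma}
\begin{proof}
We may assume that $D$ is nonempty. It is then the range of a primitive
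recursive map $\NN\to\NN^k$. Lemma~\ref{lem:pr} provides schemas
$\Phi_1,\dots,\Phi_k$ for its components. For $l=1,2$, let $F_l(J,Z)$ be the
body of $e_l(\Phi_1(J),\dots,\Phi_k(J))$ with $Z$ in place of the bound
variable. We add the iterator $\iter_l$ of $F_l$ and $G(J,Z):=(\suc(J),Z)$, and
the equation
\[
 \iter_1(M,\num0,Z)=\iter_2(M,\num0,Z).
\]
Its two sides replace $\#i$ with the values of $F_1(\num i,Z)$ and
$F_2(\num i,Z)$ respectively. These agree for every $i$ by hypothesis, so the
equation holds in $R$. By \eqref{eq:iter}, its instance at $M:=\num i$ proves
the equality for the $i$-th element of $D$.
\end{proof}

\subsection{Completeness}

For a basic symbol $o$ of arity $(a_1,\dots,a_k)$, we define the $H$-schema
\[
 \hat o(M_1,\dots,M_k):=
 \tilde o\bigl(\vec v_1.\push(M_1;\vec v_1),\dots,\vec v_k.\push(M_k;\vec v_k)\bigr).
\]
Consider the following finitely many families of equalities between closed
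$H$-terms:
\begin{equation}\label{eq:families}
 \tab(\num n)=\tab(\num m),\qquad
 \num n=\tab(\num m),\qquad
 \hat o(\tab(\num{n_1}),\dots,\tab(\num{n_k}))=\tab(\num m).
\end{equation}
Each side is headed by a symbol, and a number for its $H$-value can be computed
from the integers involved. So the true members of each family form an r.e.\
set. We apply Lemma~\ref{lem:omega} to make them provable. This completes the
definition of our finite presentation.

\begin{lemma}\label{lem:complete}
Basic terms with the same value are provably equal.
\end{lemma}
\begin{proof}
Let $t$ be basic, with free variables among $\vec p$. We first show, by
induction on $t$, that $\code{\vec p.t}\approx\tab(\num m)$ for some $m$. Recall
that the $H$-value of $\tab(\num m)$ is $r_m$, which ranges over all of
$H(\emptyset)$. If $t$ is a variable, we use \eqref{eq:F2} and the second family
of \eqref{eq:families}. If $t=o(\vec v_1.t_1,\dots,\vec v_k.t_k)$, then
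\eqref{eq:F1} and \eqref{eq:F3} give
\[
 \code{\vec p.t}\approx
 \hat o(\code{\vec v_1\vec p.t_1},\dots,\code{\vec v_k\vec p.t_k}),
\]
and we use the induction hypothesis and the third family.

Now let $t$ and $t'$ have the same value. Then $\code{\vec p.t}$ and
$\code{\vec p.t'}$ have the same $H$-value, so they are provably equal by the
first family. Pushing $\vec p$ yields $\wk(t)\approx\wk(t')$. By
\eqref{eq:close}, we conclude that
$t\approx\close(\wk(t),t)\approx\close(\wk(t'),t)\approx t'$.
\end{proof}

\begin{lemma}\label{lem:elim}
Every term is provably equal to a basic term.
\end{lemma}
\begin{proof}
Let $h$ be a basic $H$-term. Its $H$-value involves finitely many indices. By
Lemma~\ref{lem:gen}, for each sufficiently long list $\vec p$ of fresh
variables, it is the $H$-value of $\code{\vec p.t}$ for some basic $t$. Then
$\norm(h)\approx\code{\vec p.t}$ by Lemma~\ref{lem:complete}. In view of
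\eqref{eq:norm}, we may replace $h$ with $\code{\vec p.t}$ wherever a symbol
expects an $H$-term.

We list the lifted symbols, and then the iterators in the order of their
introduction. We show by induction along this list that terms over the basic
symbols and an initial segment of the list are provably equal to basic terms. By
an inner induction on terms, it is enough to treat the last symbol of the
segment applied to basic arguments.

For a lifted symbol, we may assume that the term is
$\tilde o(\vec v_1.\code{\vec p.t_1},\dots,\vec v_k.\code{\vec p.t_k})$, with a
common list $\vec p$. By \eqref{eq:F3}, this is provably equal to a basic
$H$-term, and we substitute the last argument for its bound variable. For an
iterator, we may assume that the term is $\iter(\code{\vec p.t},\theta)$. By
\eqref{eq:iter}, it is provably equal to a term which contains only basic
symbols and those of $F$ and $G$. The induction hypothesis applies to this term.
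\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
We have built a finite presentation of which $R$ is a model. Every element is
the value of a term by Lemma~\ref{lem:gen}. Terms with the same value are
provably equal by Lemmas~\ref{lem:elim} and~\ref{lem:complete}. Hence $R$ is the
initial model.
\end{proof}

\section{Examples of finitely specifiable models}

This section gives three applications of Theorems~\ref{thm:wide}
and~\ref{thm:main}.

\subsection{Data types}

Let $\Sigma$ be a finite first-order signature. A $\Sigma$-algebra $A$ is
\textbf{semicomputable} if there is a surjection $\NN\to A$ with r.e.\ kernel,
along which the operations are tracked by computable functions. We do not
require $A$ to be finitely generated.

\begin{theorem}\label{thm:data}
A nonempty $\Sigma$-algebra is semicomputable if and only if it is isomorphic to
the algebra of closed terms, modulo provable equality, of a finite presentation
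$(\Gamma,E)$ with $\Gamma\supseteq\Sigma$.
\end{theorem}
\begin{proof}
Such an algebra of closed terms is clearly semicomputable. Conversely, let $A$
be semicomputable. Add to $\Sigma$ a constant for each integer, and impose all
the equations between closed terms which are true in $A$. By
Example~\ref{ex:re}, the initial model $R$ is semicomputable, and
$R(\emptyset)\cong A$. Now $R[s]$ is finitely specifiable, and
$R[s](\emptyset)=R(\emptyset)$.
\end{proof}

In particular, the algebras of \cite{Kasymov,Khoussainov}, which have no finite
first-order equational specification with hidden operations, have one with
hidden binding operations.

\subsection{Syntax modulo guarded equations}

Many languages are wide as they stand. Let $\Sigma$ be a finite binding
signature with a symbol of arity $(0,0)$, which we write as a product. We say
that an equation is \textbf{guarded} if it is substitution-free, neither side is
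headed by a metavariable, and it contains no product whose two factors are both
headed by metavariables.

\begin{proposition}
If $E$ is an r.e.\ set of guarded equations, then the initial model of
$(\Sigma,E)$ is finitely specifiable.
\end{proposition}
\begin{proof}
We show that this model is wide. Let $x$ be the additional variable of the first
derivative, and put $c_0:=x\cdot x$ and $c_{i+1}:=c_i\cdot x$. Let $\iota$ be
the substitution $\#i\mapsto c_i$. On terms, let $\pi$ replace each outermost
subterm of the form $c_i$ with $\#i$, and each remaining occurrence of $x$ with
$\#0$. Both maps are computable.

No term $\iota(t)$ is equal to $x$, so $\iota(t_1\cdot t_2)$ is never one of the
$c_i$. It follows that $\pi\iota=1$. Every subterm of $c_i$ contains $x$, so
substitution for the parameters neither creates nor destroys occurrences of
$c_i$. Hence $\pi$ commutes with substitution.

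It remains to see that $\pi$ respects $E$. Consider a subschema of an equation
of $E$ which is not headed by a metavariable. By guardedness, it is not built
from products and metavariables alone, so none of its instances is a subterm of
a $c_i$. Therefore, when an equation is applied inside a term, each occurrence
of a $c_i$ is either disjoint from the rewritten subterm or contained in the
instance of a metavariable. Moreover, $\pi$ commutes with renamings of the
variables other than $x$. Thus $\pi$ takes this step to an application of the
same equation.
\end{proof}

This covers any r.e.\ set of equations between closed terms. It also covers any
r.e.\ set of first-order identities in a finite signature, none of which has a
variable as one side, once a free binary operation is added.

\subsection{Simple monads}

A monad is \textbf{nontrivial} if distinct variables are distinct elements. It
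is \textbf{simple} if it is nontrivial and every monad congruence other than
equality identifies two distinct variables. It is \textbf{finitely generated} if
it is a language over a finite first-order signature.

\begin{theorem}[Boone--Higman theorem for monads]\label{thm:bh}
A nontrivial finitely generated monad has a decidable word problem if and only
if it embeds in a simple finitely specifiable monad.
\end{theorem}

We first make the monad simple, and then make it wide.

\begin{lemma}\label{lem:simple}
A nontrivial monad $R$ which has a numbering with decidable equality embeds in a
simple semicomputable monad.
\end{lemma}
\begin{proof}
Let $C$ be a countably infinite set. Let $R^+$ be the monad of $R$-algebras with
constants indexed by $C$ and, for each pair $a\neq b$ in $R(C)$, a ternary
operation $d_{ab}$ such that
\[
 d_{ab}(a,x,y)=x,\qquad d_{ab}(b,x,y)=y .
\]
Put $G_0:=X+C$, and let $G_{k+1}$ consist of $G_0$ and of the formal expressions
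$d_{ab}(t,u,v)$ with $t,u,v\in R(G_k)$ and $t\notin\{a,b\}$. Let $G$ be the
union of this increasing sequence. On $R(G)$, we define $d_{ab}(t,u,v)$ by the
two equations if $t\in\{a,b\}$, and as the corresponding generator otherwise. By
induction on $k$, a map from $X$ to an $R^+$-algebra extends uniquely to a
homomorphism on $R(G)$. Hence $R^+(X)=R(G)$, and $R$ embeds in $R^+$.

Equality in $R(G_k)$ is decidable by recursion on $k$: we decide which of the
finitely many generators involved are equal, and then compare in $R$. So $R^+$
has a numbering with decidable equality, obtained uniformly from that of $R$.

Suppose that a congruence on $R^+$ identifies two distinct elements of $R(X)$.
Replacing their variables with distinct constants, we see that it identifies
some $a\neq b$ in $R(C)$, and hence $x$ with $y$. The union of the chain
$R\subseteq R^+\subseteq R^{++}\subseteq\cdots$ is therefore simple. It is
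semicomputable by uniformity.
\end{proof}

\begin{lemma}\label{lem:cantor}
A simple semicomputable monad $R$ embeds in a simple wide monad.
\end{lemma}
\begin{proof}
Let $K$ be the monad of $R$-algebras $A$ equipped with an isomorphism
$A\to A\times A$, written $a\mapsto(a\cdot0,a\cdot1)$. It is described as
follows. Let $W$ be the set of binary words. For $t\in R(X\times W)$ and
$v\in W$, let $t\cdot v$ be obtained by renaming each $(x,w)$ to $(x,wv)$. Then
$K(X)$ is the union of the algebras $R(X\times W)^{\{0,1\}^k}$, for $k\in\NN$,
along the injective \emph{refinement} maps
\[
 (t_u)_{u}\mapsto(t_u\cdot b)_{ub}\qquad(b\in\{0,1\}).
\]
Indeed, this union is isomorphic to its square, by splitting families according
to the first letter of $u$. A map $f$ from $X$ to a $K$-algebra $A$ extends
uniquely, first by $(x,w)\mapsto f(x)\cdot w$, and then through
$A^{\{0,1\}^k}\cong A$. After sufficient refinement, a substitution of $K$ thus
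acts on each component $t_u$ by a substitution of $R$. We see that $K$ is
semicomputable and contains $R$.

We now show that $K$ is wide, by renaming the additional variables in each
component $t_u$. To define $\iota$ on $(\#i,w)$, write $u=u_0v$ and $w=w_0v$,
where $v$ is the longest common suffix. Let $b$ be $0$ if $u_0$ ends with $1$,
and $1$ otherwise. We send $(\#i,w)$ to $(x,1^i0w_0bv)$. To define $\pi$ on
$(x,w')$, let $v$ be the longest common suffix of $u$ and $w'$. If
$w'=1^i0w_0bv$ for some letter $b$, we send $(x,w')$ to $(\#i,w_0v)$. Otherwise
we send it to $(\#0,v)$. Refinement only appends a letter to $v$, so both maps
are well defined on $K$. They are computable, and they commute with substitution
for the parameters. The choice of $b$ ensures that $\pi\iota=1$.

Finally, suppose that a congruence on $K$ identifies two distinct elements.
Passing to a component, it identifies distinct $t,t'\in R(X\times W)$. These
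involve finitely many variables $(x,w)$, say with $|w|\le m$. For $v=0^m1$, the
words $wv$ with $|w|\le m$ are pairwise incomparable for the prefix order. In a
$K$-algebra, the components of an element at finitely many incomparable words
can be prescribed freely. So some substitution sends the $(x,wv)$ in question to
distinct variables, in a set $Y$. It takes $t\cdot v$ and $t'\cdot v$ to
distinct elements of $R(Y)$. Since $R$ is simple, the congruence identifies two
distinct variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bh}]
Lemmas~\ref{lem:simple} and~\ref{lem:cantor}, with Theorem~\ref{thm:wide}, give
the embedding. The converse is Kuznetsov's argument. In a simple finitely
specifiable monad, equality is r.e. So is inequality, since $t\neq t'$ holds if
and only if the congruence generated by $(t,t')$ identifies two distinct
variables. The embedding is computable, as it is determined by the images of
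finitely many generators.
\end{proof}

\section{Extensions of the lambda calculus}\label{sec:lambda}

In this section, we show that Corollary~\ref{cor:higman} cannot be strengthened
so as to preserve $\beta$. A \textbf{$\lambda$-theory} $T$ is a congruence on
the model $\LC$ which contains $\beta$-equality. We use the usual notation for
lambda terms, with $\I:=\lambda x.x$ and
$\Omega:=(\lambda x.xx)(\lambda x.xx)$, and we write $\bar n$ for Church
numerals.

Let $(P_e,Q_e)_{e\in\NN}$ be a computable enumeration of the pairs of closed
lambda terms. Let $T$ be the r.e.\ $\lambda$-theory generated by $\eta$ and, for
each $e$, the two equations
\begin{equation}\tag{$A_e$}
 \Omega\,x\,x\,\bar e=\Omega\,\I\,\I\,\bar e,
 \qquad\qquad
 \Omega\,(P_e x)\,(Q_e x)\,\bar e=\Omega\,(P_e\I)\,(Q_e\I)\,\bar e .
\end{equation}

\begin{theorem}\label{thm:lambda}
Let $R$ be a model of $\Sigma_\LC$ in which $\beta$ holds, and whose underlying
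monad is finitely specifiable. Then there is no injective morphism of models
$\LC/T\to R$. In particular, the semicomputable monad $\LC/T$ is not finitely
specifiable.
\end{theorem}

The idea is that a finite presentation amounts to one equation $P_ec=Q_ec$ in an
unknown $c$, and that a solution makes the right-hand sides of $(A_e)$ equal. We
need two lemmas.

\begin{lemma}\label{lem:system}
Let $R$ be as in Theorem~\ref{thm:lambda}, and let $T_R$ be the kernel of
$\LC\to R$. There is an $e$ such that $P_ec=Q_ec$ has a solution in
$R(\emptyset)$, and such that every $\lambda$-theory in which it has a solution
contains $T_R$.
\end{lemma}
\begin{proof}
Let $(\Gamma,E)$ be a finite presentation of the monad $R$, with $\Gamma$
disjoint from $\Sigma_\LC$. Choose $\Gamma$-terms whose values are $\app(x,y)$
and the combinators $\mathbf K$ and $\mathbf S$. Let $E'$ consist of $E$ and of
the three equations over $\Gamma+\Sigma_\LC$ which express these choices.

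We translate schemas into lambda terms, using a variable $c_o$ for each
$o\in\Gamma$ and a variable $m$ for each metavariable $M$:
\[
 o(\vec v_1.t_1,\dots,\vec v_k.t_k)^\circ:=
 c_o\,(\lambda\vec v_1.t_1^\circ)\cdots(\lambda\vec v_k.t_k^\circ),
 \qquad M(t_1,\dots,t_a)^\circ:=m\,t_1^\circ\cdots t_a^\circ .
\]
Variables, $\app$ and $\abs$ are unchanged. Each equation $l=l'$ of $E'$ gives
an equation $\lambda\vec m.l^\circ=\lambda\vec m.l'^\circ$ in the unknowns
$c_o$. With tuples, this finite system becomes a single equation $P_ec=Q_ec$.
Since $\beta$ holds in $R$, the system is solved in $R(\emptyset)$ by
$c_o:=\lambda f_1\dots f_k.\,o(\vec v_1.f_1\vec v_1,\dots,\vec v_k.f_k\vec v_k)$.

Now suppose that it has a solution modulo a $\lambda$-theory $U$. By
substitution, we may take the solution closed. The translation then interprets
$\Gamma$ in $\LC/U$ in such a way that $E'$ holds. The initial morphism
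$R\to\LC/U$ commutes with substitution and preserves $\app(x,y)$, $\mathbf K$
and $\mathbf S$. Every lambda term is $\beta$-equal to an applicative
combination of variables, $\mathbf K$ and $\mathbf S$. So the composite
$\LC\to R\to\LC/U$ is the quotient map, and $T_R\subseteq U$.
\end{proof}

In the next lemma, lambda terms may contain constants.

\begin{lemma}\label{lem:cr}
Fix $n\ge0$. Let $\rho$ be a partial function from terms of the form
$\Omega\,t_1\cdots t_n$ to closed terms, regarded as a reduction rule. Assume
that, whenever $\rho(\Omega\,t_1\cdots t_n)$ is defined,
\begin{enumerate}
\item it remains defined, with the same result, after any substitution and after
  any $\beta\eta\rho$-step in some $t_i$;
\item if $n>0$, then $t_n$ is not a variable.
\end{enumerate}
Then $\beta\eta\rho$-reduction is confluent.
\end{lemma}
\begin{proof}
Two distinct $\rho$-redexes are disjoint, or one lies in an argument of the
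other. By (1), two $\rho$-steps from a term can be joined by at most one step on
each side, so $\rho$ is confluent.

Next, suppose that $t\to_\rho u$ and $t\to_{\beta\eta}v$. We claim that some
term is reached from $u$ by at most one $\beta\eta$-step, and from $v$ by
$\rho$-steps. This is clear for disjoint redexes. If the $\beta\eta$-redex lies
in the $\rho$-redex, then either it is the head $\Omega$, which reduces to
itself, or it lies in an argument and (1) applies. Otherwise the $\rho$-redex
lies strictly inside the $\beta\eta$-redex. It is not an abstraction, and by (2)
it is not the whole body of an $\eta$-redex. So its residuals are disjoint
substitution instances of it, which we contract using (1).

The claim implies that $\rho$ and $\beta\eta$ commute. We conclude by the
Hindley--Rosen lemma \cite[3.3.5 and 3.3.6]{Barendregt}: the union of two
commuting confluent relations is confluent.
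\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Suppose that there is such an injective morphism, so that $T_R=T$. Take $e$ as
in Lemma~\ref{lem:system}. Substituting the solution in $R(\emptyset)$ for $x$
in the second equation of $(A_e)$, and using the first, we find that
\begin{equation}\label{eq:collapse}
 \Omega\,\I\,\I\,\bar e=\Omega\,(P_e\I)\,(Q_e\I)\,\bar e
\end{equation}
holds in $R$. Hence it belongs to $T$, and it follows from $\beta\eta$ and
$(A_0),\dots,(A_k)$ for some $k\ge e$.

Choose a closed term $N$ such that $N\,u\,v\,\bar\jmath=_\beta\I$ for $j\le k$,
and $N\,u\,v\,\overline{k+1}=_\beta u$. Let $U$ be the $\lambda$-theory
generated by $\eta$ and $\Omega=N$. By Lemma~\ref{lem:cr} with $n=0$, it does
not identify distinct $\beta\eta$-normal forms. Modulo $U$, the first equation
of $(A_{k+1})$ reads $x=\I$, so $U$ does not contain $T$. By
Lemma~\ref{lem:system}, the equation $P_ec=Q_ec$ has no solution modulo $U$.

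Now add two constants $\mathsf p$ and $\mathsf q$. Write $t\sim t'$ if $t$ and
$t'$ become equal modulo $U$ when both constants are replaced with $\I$. We
define
\[
 \rho(\Omega\,u\,v\,w):=
 \begin{cases}
  \mathsf p & \text{if $w\sim\bar\jmath$ for some $j\le k$ with $j\neq e$},\\
  \mathsf p & \text{if $w\sim\bar e$ and $u\sim v$},\\
  \mathsf q & \text{if $w\sim\bar e$, $u\sim P_ec$ and $v\sim Q_ec$
                    for some term $c$}.
 \end{cases}
\]
The cases are disjoint, because $U$ separates numerals and $P_ec=Q_ec$ has no
solution. The relation $\sim$ is a congruence, stable under substitution, and by
the choice of $N$ it contains every $\beta\eta\rho$-step. This gives condition
(1) of Lemma~\ref{lem:cr}. Condition (2) holds because no variable is equal to a
numeral modulo $U$. So $\beta\eta\rho$-reduction is confluent.

The two sides of each equation of $(A_0),\dots,(A_k)$ have the same image under
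$\rho$. Hence the two sides of \eqref{eq:collapse} are
$\beta\eta\rho$-convertible. But they reduce to the distinct normal forms
$\mathsf p$ and $\mathsf q$, a contradiction.
\end{proof}

\end{document}
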